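\documentclass[12pt]{article}
\title{Untangling a handlebody can take exponentially many moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb, amsfonts}
\begin{document}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\maketitle

\begin{abstract}
By a theorem of Lackenby, every diagram of the unknot can be untangled with polynomially many Reidemeister moves. We show that the corresponding statement for handlebodies is false. For each $g\geq 3$ we construct diagrams of the trivial handlebody-knot of genus $g$, with $O(n)$ crossings, such that every sequence of moves which removes all crossings contains at least $5^n$ IH-moves. No restriction is put on the intermediate diagrams.

The proof follows a curve on the boundary of the handlebody through the sequence of moves, and counts the commutator axes which are covered by its trace in the universal cover of the spine.
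\footnote{2020 {\em Mathematics Subject Classification\/}: 57K12, 57M15, 20E05. {\em Key words and phrases\/}: handlebody-knots, spatial graphs, Reidemeister moves, IH-moves, Heegaard splittings.}
\end{abstract}
\tableofcontents

\section{Introduction}

Reidemeister's theorem does not say how many moves are needed to connect two diagrams of a knot. For a diagram of the unknot with $c$ crossings, Hass and Lagarias \cite{HL} gave an exponential upper bound, and Lackenby \cite{L1} lowered it to $(236c)^{11}$. Recently Lackenby obtained a polynomial bound for each fixed link type \cite{L2}. In the other direction, the best published lower bound is the quadratic one of Hass and Nowik \cite{HN}.

A knot is the same thing as a solid torus in $S^3$. A {\em handlebody-knot} is a handlebody of any genus in $S^3$, up to isotopy. In genus $g\geq 2$ it is drawn by a diagram of a trivalent spine. Ishii \cite{I} proved the analogue of Reidemeister's theorem: two diagrams represent the same handlebody-knot if and only if they are related by the five Reidemeister moves for trivalent graphs and by the {\em IH-move}, which contracts an edge and expands it again in the transverse direction. These moves are used to tabulate handlebody-knots (see e.g. \cite{BPPW}), and the distance given by IH-moves was studied in \cite{IK}. It is natural to ask whether Lackenby's polynomial bounds extend to handlebody-knots, first of all to the {\em trivial} ones, i.e. those which have a diagram without crossings.

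{\em We answer this question in the negative, for the trivial handlebody-knot of every genus at least three.}

\begin{theorem}\label{main}
For each $g\geq 3$ there are a constant $C$ and diagrams $D_1,D_2,\dots$ of the trivial handlebody-knot of genus $g$ with the following properties.

(1) $D_n$ has at most $Cn$ crossings.

(2) Every sequence of Reidemeister moves and IH-moves from $D_n$ to a diagram without crossings contains at least $5^n$ IH-moves.
\end{theorem}

To our knowledge, this is the first superpolynomial lower bound for these moves. It counts only the IH-moves, so it remains true if arbitrary isotopies of the graph are free of charge. It also gives an exponential lower bound in Waldhausen's theorem \cite{Wa} on Heegaard splittings of $S^3$, in the form that a graph whose exterior is a handlebody can be made planar by edge slides \cite{ST} (see Remark~\ref{slides}).
\vspace{0.4cm}

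Here is the plan of the proof. We keep the handlebody $H$ fixed and let the spine move inside it. A curve $\lambda\subset\partial H$ runs along the spine, in general with backtracking. In the universal cover of the spine it covers a subtree, which we call its {\em trace}. If the spine is planar, then there is a curve which bounds a disc outside $H$ and whose trace is just a line that repeats one edge. We construct spines for which {\em every} curve bounding a disc outside $H$ has a trace which contains a certain exponentially long word $w$ in two generators $x,y$.

The length of $w$ gives only a linear bound, because a few moves can double it. We count instead the places where $w$ runs along the commutator of $x$ and $y$. These places survive every change of basis of $\langle x,y\rangle$, and therefore a single move can remove at most eight of them from the trace. The word $w$ is read by a simple closed curve in a four-holed sphere, and this allows us to draw the spine with linearly many crossings.
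\vspace{0.4cm}

The closest earlier work is the theorem of Hamenst\"adt and Hensel \cite{HH} that the handlebody group is exponentially distorted in the mapping class group. We borrow from it the idea of hiding a long path in a short word by conjugating with a power of a pseudo-Anosov map. Their theorem concerns an abstract handlebody and does not involve diagrams, whereas we have to stay away from all planar spines at once. The idea of following a position in the minimal subtree of a free factor through collapses comes from Handel and Mosher \cite{HM}. Twisting along a curve in order to get away from all meridians is a standard device for Heegaard splittings, compare \cite{He}. The words which we use are those of Schubert's normal form for two-bridge links \cite{Sch}. Besides classical facts on free groups and surfaces, we use one result of Masur and Schleimer \cite{MS}, which is stated as Theorem~\ref{MSthm}.

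\section{Basic notions}

\subsection{Spines and disc systems}

We work in the PL category. Let $H\subset S^3$ be a trivial handlebody of genus $g\geq 2$. Its exterior $H^*$ is a handlebody too. An {\em outer meridian} is an essential simple closed curve in $\partial H$ which bounds a disc in $H^*$.

A {\em spine} of $H$ is a graph, with all vertices of valence at least three, of which $H$ is a regular neighbourhood. A {\em disc system} is a set of disjoint, pairwise non-parallel, essential discs which cut $H$ into balls. We consider disc systems up to isotopy. A {\em cut system} is a disc system with $g$ discs, and it determines a dual basis of $G=\pi_1(H)$. Each spine has a dual disc system, with one disc for each edge. Contracting an edge which is not a loop removes the corresponding disc.

\begin{definition}
Two disc systems are {\em adjacent} if they contain a common disc system.
\end{definition}

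\begin{lemma}\label{chain}
Let $\Gamma$ be a trivalent spine of $H$. Assume that a diagram of $\Gamma$ can be transformed into a diagram without crossings by a sequence of moves which contains $k$ IH-moves. Then there are disc systems ${\cal D}_0,\dots,{\cal D}_{k+1}$ of $H$ such that ${\cal D}_0$ is dual to $\Gamma$, consecutive systems are adjacent, and some outer meridian meets ${\cal D}_{k+1}$ transversely in exactly one point.
\end{lemma}

{\em Proof.} We represent each diagram of the sequence by a spine of the fixed handlebody $H$. A Reidemeister move does not change the isotopy class of the graph in $S^3$, so we keep the spine. An IH-move can be performed in an arbitrarily small neighbourhood of an edge, hence inside $H$. The spines before and after the move contract to the same spine, so their dual systems are adjacent. This gives ${\cal D}_0,\dots,{\cal D}_k$.

The last spine lies in a 2-sphere. We contract a maximal tree in this sphere and obtain a planar rose. Let ${\cal D}_{k+1}\subset{\cal D}_k$ be its dual system. An innermost petal bounds a disc whose interior is disjoint from the rose. By uniqueness of regular neighbourhoods, this disc gives an outer meridian which meets the disc dual to that petal once and misses the other discs. $\Box$

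\subsection{The trace of a curve}

We fix a hyperbolic metric on $\partial H$ and represent curves, in particular the boundaries of discs, by geodesics. Let $\hat H$ be the universal cover of $H$. The lifts of the discs of a system ${\cal D}$ are dual to a tree $T({\cal D})$. The group $G$ acts freely on it with finite quotient, so its ends are identified with the ends of $G$. If ${\cal D}$ is a cut system, then $T({\cal D})$ is the Cayley tree of the dual basis. Each edge of $T({\cal D})$ corresponds to a simple closed geodesic which separates $\partial\hat H$.

\begin{definition}
Let $\hat\lambda$ be a component of the preimage in $\partial\hat H$ of a simple closed geodesic $\lambda\subset\partial H$. The {\em trace} $Z(\hat\lambda,{\cal D})\subset T({\cal D})$ is the union of those edges whose geodesics are crossed by $\hat\lambda$.
\end{definition}

The trace is connected, because $\hat\lambda$ is connected. It does not depend on the metric, because the crossing of two geodesics in $\mathbb{H}^2$ is determined by their endpoints.

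If ${\cal D}'\subset{\cal D}$, then $T({\cal D}')$ is obtained from $T({\cal D})$ by collapsing the edges which come from ${\cal D}\setminus{\cal D}'$. We say that the other edges {\em survive}. The following fact is immediate.
\vspace{0.2cm}

(C) A surviving edge belongs to the line with two given ends in $T({\cal D})$ if and only if it belongs to the line with these ends in $T({\cal D}')$. It belongs to $Z(\hat\lambda,{\cal D})$ if and only if it belongs to $Z(\hat\lambda,{\cal D}')$.

\subsection{Twisting about a curve}

Let $c\subset\partial H$ be an essential simple closed curve and let $T_c$ be the Dehn twist about it. We say that a curve {\em crosses} $c$ if it cannot be isotoped off $c$. Such a curve has lifts which join the two ends of the annular cover associated with $c$. For curves $\alpha,\beta$ which cross $c$, let $d_c(\alpha,\beta)$ be the diameter of the set of all these lifts of $\alpha$ and $\beta$ in the arc graph of the annulus. We need the following standard properties, see \cite[Section 2.4]{MM}.
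\vspace{0.2cm}

(T1) $d_c$ satisfies the triangle inequality, and $d_c(\alpha,\beta)\leq 2$ if $\alpha$ and $\beta$ are disjoint or equal.

(T2) $d_c(\alpha,T_c^k\alpha)\geq |k|-2$.

(T3) If $d_c(\alpha,\beta)\geq 3$, then one of the above lifts of $\alpha$ meets one of the above lifts of $\beta$ at least twice.
\vspace{0.2cm}

The curve $c$ is called {\em disc-busting} if every outer meridian crosses it. The next theorem is the statement that annular holes of the disc complex have bounded diameter \cite[Theorem 1.1 and Section 10]{MS}, applied to $H^*$.

\begin{theorem}\label{MSthm} (Masur--Schleimer)
There is an integer $M$ such that $d_c(\lambda,\lambda')\leq M$ for every disc-busting curve $c$ and all outer meridians $\lambda,\lambda'$.
\end{theorem}

A curve which twists about $c$ inherits the trace of $c$.

\begin{lemma}\label{inherit}
Let $c$ bound a disc in $H$ and let $\beta$ be the boundary of a disc of ${\cal D}$. Assume that $\beta$ and $\lambda$ cross $c$ and that $d_c(\lambda,\beta)\geq 3$. Then for each lift $\hat c$ there is a lift $\hat\lambda$ with $Z(\hat c,{\cal D})\subset Z(\hat\lambda,{\cal D})$.
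\end{lemma}

{\em Proof.} Let $\tilde c\subset\mathbb{H}^2$ be a geodesic over $\hat c$ and let $\tau$ generate its stabilizer in $\pi_1(\partial H)$. Two geodesics in $\mathbb{H}^2$ meet at most once. So (T3) gives a lift $\tilde\beta$ which crosses $\tilde c$, and a lift $\tilde\lambda$ which crosses $\tau^i\tilde\beta$ and $\tau^j\tilde\beta$ for some $i<j$.

The lifts of the curves of ${\cal D}$ are disjoint. Those which cross $\tilde c$ between $\tau^i\tilde\beta$ and $\tau^j\tilde\beta$ separate these two geodesics, and hence $\tilde\lambda$ crosses them as well. Thus every lift of a curve of ${\cal D}$ which crosses $\tilde c$ has a translate under $\langle\tau\rangle$ which crosses $\tilde\lambda$. But $\tau$ is trivial in $G$, so such translates have the same image in $\partial\hat H$. We take for $\hat\lambda$ the image of $\tilde\lambda$. $\Box$

\section{Counting commutator axes}

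\subsection{Commutator axes in a free group of rank two}

Let $A$ be the free group with basis $x,y$, let ${\cal C}$ be its Cayley tree and let $u=xyx^{-1}y^{-1}$. Let $X$ be a torus with one hole, with $\pi_1(X)=A$ and with boundary $u$. By Nielsen \cite{N}, every automorphism of $A$ is induced by a homeomorphism of $X$. In particular, for every basis $x',y'$ of $A$, the element $u$ is conjugate to $[x',y']^{\pm1}$.

We denote by ${\cal U}$ the set of conjugates of the subgroup $\langle u\rangle$ in $A$. Let $T$ be a simplicial tree on which $A$ acts freely, and let $T_A$ be the minimal invariant subtree. Each $U\in{\cal U}$ has an axis $Ax_T(U)\subset T_A$. Collapsing the lifts of a maximal tree of the finite graph $T_A/A$ turns $T_A$ into the Cayley tree of some basis of $A$.

\begin{lemma}\label{four}
Each edge of $T$ lies on $Ax_T(U)$ for at most four $U\in{\cal U}$.
\end{lemma}

{\em Proof.} For an edge of $T_A$, this number is the number of times that the reduced loop $u$ runs over the image of the edge in $T_A/A$. Choose a maximal tree in $T_A/A$. In the associated basis, $u$ is conjugate to a commutator. So the loop runs twice over each of the two edges outside the tree, and the rest of the loop consists of four embedded, possibly trivial, paths in the tree. $\Box$
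\vspace{0.2cm}

Let $\ell$ be a line in ${\cal C}$. We denote by $\ell_T$ the line in $T_A$ with the same ends, and we put
$$I_T(U)=\ell_T\cap Ax_T(U).$$

\begin{lemma}\label{persist}
Assume that $I_{\cal C}(U)$ is a finite segment with at least five edges. Then for every $T$, the segment $I_T(U)$ contains two edges of the same $A$-orbit which it traverses in opposite directions.
\end{lemma}

{\em Proof.} Give $X$ a hyperbolic metric with geodesic boundary. Its universal cover $\tilde X$ lies in $\mathbb{H}^2$, and the ends of $A$ are points of the circle at infinity. The preimage of the rose $x\vee y\subset X$ is a copy of ${\cal C}$. The axis of $U$ bounds a component of $\tilde X\setminus{\cal C}$. Hence all branches of ${\cal C}$ leave this axis on the same side.

Let $a$ and $b$ be the endpoints of $I_{\cal C}(U)$, and let $v$ be the generator of $U$ which translates from $a$ towards $b$. It translates by four edges, so the vertices $a,va,b,vb$ are distinct and occur on the axis in this order. The line $\ell$ leaves the axis at $a$ and $b$, and $v\ell$ leaves it at $va$ and $vb$. Consequently, the ends of $\ell$ and the ends of $v\ell$ are linked in the circle at infinity.

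Now collapse $T_A$ to the Cayley tree $T'$ of a basis $x',y'$. By Nielsen's theorem $T'$ also embeds equivariantly in $\tilde X$. Lines with linked ends intersect, so $\ell_{T'}\cap v\ell_{T'}\neq\emptyset$. Let $P$ be the nearest point projection of $\ell_{T'}$ to $Ax_{T'}(U)$. It is either $I_{T'}(U)$ or a single point. The projection commutes with $v$, so $P\cap vP\neq\emptyset$. Since $v$ translates $T'$ by four edges, $I_{T'}(U)$ has at least four edges. Four consecutive edges of the axis read a cyclic permutation of $[x',y']^{\pm1}$, which contains both $x'$ and $x'^{-1}$. The two corresponding edges of $T_A$ lie in $I_T(U)$. $\Box$

\subsection{A lower bound for chains of disc systems}

\begin{definition}
Let $w\in A$ and let $[1,w]$ be the segment from $1$ to $w$ in ${\cal C}$. We denote by ${\cal J}(w)$ the set of all $U\in{\cal U}$ such that $Ax_{\cal C}(U)\cap[1,w]$ has at least five edges and contains neither the first nor the last edge of $[1,w]$. We put $N(w)=|{\cal J}(w)|$.
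\end{definition}

\begin{proposition}\label{bound}
Let ${\cal D}_0,\dots,{\cal D}_j$ be disc systems of $H$, consecutive ones being adjacent. Assume that ${\cal D}_0$ is a cut system and that $x,y$ are two elements of its dual basis, so that ${\cal C}\subset T({\cal D}_0)$. Let $\lambda$ be a simple closed curve which meets ${\cal D}_j$ transversely in exactly one point. If $[1,w]\subset Z(\hat\lambda,{\cal D}_0)$ for some lift $\hat\lambda$ and some $w\in A$, then
$$N(w)\leq 8j.$$
\end{proposition}

{\em Proof.} Extend $[1,w]$ to a line $\ell$ in ${\cal C}$. For $U\in{\cal J}(w)$ the segment $I_{\cal C}(U)$ lies in $[1,w]$, and Lemma~\ref{persist} applies to it. For any disc system ${\cal D}$ we put
$$\Phi({\cal D})=|\{U\in{\cal J}(w)\ :\ I_{T({\cal D})}(U)\subset Z(\hat\lambda,{\cal D})\}|.$$
By assumption $\Phi({\cal D}_0)=N(w)$. The trace $Z(\hat\lambda,{\cal D}_j)$ is a line whose edges lie in a single $G$-orbit and are all traversed in the same direction. Therefore $\Phi({\cal D}_j)=0$ by Lemma~\ref{persist}.

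It suffices now to prove that
$$(*)\hspace{2cm} 0\leq\Phi({\cal D}')-\Phi({\cal D})\leq 8\quad\mbox{ whenever }{\cal D}'\subset{\cal D}.$$
Indeed, $(*)$ implies that the values of $\Phi$ on adjacent systems differ by at most 8.

Write $T=T({\cal D})$, $T'=T({\cal D}')$ and $Z=Z(\hat\lambda,{\cal D})$. By (C), the edges of $I_{T'}(U)$ are the surviving edges of $I_T(U)$, and by Lemma~\ref{persist} there is at least one of them. It follows from (C) that each $U$ which is counted for ${\cal D}$ is also counted for ${\cal D}'$.

Suppose that $U$ is counted for ${\cal D}'$ but not for ${\cal D}$. Then $I_T(U)$ contains an edge which lies in $Z$ and an edge which does not. The trace is connected, so $Z\cap\ell_T$ is an interval of $\ell_T$. Hence $I_T(U)$ contains one of the at most two extreme edges of this interval. By Lemma~\ref{four} this happens for at most eight $U$. $\Box$

\subsection{Curves in a four-holed sphere}\label{words}

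Let $B\subset S^3$ be a ball and let $t_1\cup t_2$ be a trivial two-string tangle in $B$. We identify $\partial B$ with the quotient of $\mathbb{R}^2$ by the group generated by the half-turns about the points of $\mathbb{Z}^2$. We do this in such a way that the images of $\{0\}\times[0,1]$ and $\{1\}\times[0,1]$ bound disjoint discs together with $t_1$ and $t_2$ respectively.

Removing open neighbourhoods of $t_1$ and $t_2$ from $B$ leaves a trivial handlebody $W$ of genus two. The remaining parts $\Theta_1,\Theta_2$ of the two discs form a cut system of $W$. Let $x,y$ be the dual basis of $A=\pi_1(W)$, where crossing $\{0\}\times(0,1)$ or $\{1\}\times(0,1)$ from left to right counts positively. The surface $S=W\cap\partial B$ is a four-holed sphere. We denote the four complementary discs in $\partial B$ by $E_1,\dots,E_4$.

For coprime $p,q$, a line of slope $s=p/q$ which misses $\mathbb{Z}^2$ gives a simple closed curve in $S$, the curve of slope $p/q$. Assume $q>0$ and let $(i,h_i)$, with $h_i=h_0+is$, be the points where the line meets the verticals. The half-turns reverse the co-orientation of the verticals. Therefore the curve represents the conjugacy class of the cyclic word
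$$a_1^{\epsilon_1}a_2^{\epsilon_2}\cdots a_{2q}^{\epsilon_{2q}},\qquad \epsilon_i=(-1)^{\lfloor h_i\rfloor},$$
where $a_i=x$ for even $i$ and $a_i=y$ for odd $i$. This word is cyclically reduced, because its letters alternate.

\begin{lemma}\label{count}
Let $2/5\leq p/q<1/2$ and let $w\in A$ be any conjugate of this word. Then $N(w)\geq 2(q-2p)-2$.
\end{lemma}

{\em Proof.} Put $r=q-2p$ and $\delta=1-2s=r/q$. Call an index $i$ a {\em break} if $\epsilon_{i+2}=\epsilon_i$. Since $0<2s<1$, this is equivalent to $\{h_i\}<\delta$, where $\{\cdot\}$ is the fractional part. For $q$ consecutive indices, the numbers $h_i$ run through a coset of $\frac1q\mathbb{Z}/\mathbb{Z}$. Hence there are exactly $2r$ breaks among any $2q$ consecutive indices.

If $i$ is a break, then $\{h_{i+1}\}$, $\{h_{i+2}\}$ and $\{h_{i+3}\}$ lie respectively in
$$[s,1-s),\qquad [1-\delta,1),\qquad [s-\delta,s).$$
The assumption $s\geq 2/5$ means $s\geq2\delta$, so none of $i+1,i+2,i+3$ is a break. Thus two breaks differ by at least four.

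The reduced word of $w$ contains $2q$ consecutive letters of the periodic word $\prod a_i^{\epsilon_i}$. At least $2r-1$ breaks $i$ have both letters $i$ and $i+2$ in this block. Let $i<i'$ be two consecutive ones. The subword formed by the letters $i+1,\dots,i'+1$ has length at least five, its letters alternate, and $\epsilon_{m+2}=-\epsilon_m$ holds throughout it. Every such word is a subword of a power of $u$ or $u^{-1}$. So the corresponding part of $[1,w]$ lies on the axis of some $U\in{\cal U}$.

This axis contains neither the edge of the letter $i$ nor the edge of the letter $i'+2$, because $i$ and $i'$ are breaks. Hence the subword is the whole intersection of the axis with $[1,w]$. It follows that $U\in{\cal J}(w)$, and that different pairs of consecutive breaks give different $U$. There are at least $2r-2$ such pairs. $\Box$
\vspace{0.2cm}

Choose a curve $\gamma_0\subset S$ of slope $0$, and a short arc $a\subset\gamma_0$ disjoint from $\Theta_1\cup\Theta_2$. The Dehn twists about curves of slopes $0$ and $\infty$, taken in suitable directions, act on the column vectors $(q,p)$ by the two matrices on the left of
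$$\left(\begin{array}{cc}1&2\\0&1\end{array}\right)
\left(\begin{array}{cc}1&0\\2&1\end{array}\right)=
\left(\begin{array}{cc}5&2\\2&1\end{array}\right),$$
see \cite[Section 2.2.5]{FM}. Let $\varphi$ be their product, supported in the interior of $S$ and away from $a$. The curve $\gamma_n=\varphi^n(\gamma_0)$ contains $a$. Its slope $p_n/q_n$ is given by
$$(q_0,p_0)=(1,0),\qquad (q_{n+1},p_{n+1})=(5q_n+2p_n,\ 2q_n+p_n).$$
For $n\geq1$ we have $q_n-2p_n=q_{n-1}\geq5^{n-1}$ and $2/5\leq p_n/q_n<1/2$. Let $w_n\in A$ be the class of $\gamma_n$, based in $a$ and oriented as above. Lemma~\ref{count} gives
$$(**)\hspace{2cm} N(w_n)\geq 2\cdot5^{n-1}-2.$$

\begin{example}
The curves $\gamma_2,\gamma_3,\gamma_4$ have slopes $12/29$, $70/169$ and $408/985$. Their cyclic words have $58$, $338$ and $1970$ letters, and Lemma~\ref{count} yields at least $8$, $56$ and $336$ commutator axes.
\end{example}

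\section{The diagrams}

\subsection{Curves around the feet of a handle}

Let $V\subset S^3$ be a trivial handlebody of genus at least two and let $a\subset\partial V$ be a short arc. We attach to $V$ a thin 1-handle which is parallel to $a$. Its two {\em feet} are small discs around the endpoints of $a$. The result $H$ is again a trivial handlebody. Let $m$ be the boundary of the cocore of the handle.

\begin{definition}
Let $\nu\subset\partial V$ be a simple closed curve which contains $a$. We denote by $\Omega(\nu)\subset\partial V$ a thin disc neighbourhood of the arc $\nu\setminus{\rm int}\,a$ which contains both feet, and we put $c(\nu)=\partial\Omega(\nu)\subset\partial H$.
\end{definition}

The curve $c(\nu)$ bounds a disc in $H$. In $\partial H$ it cuts off a torus with one hole which contains $m$.

Recall that the {\em Whitehead graph} of a cyclic word has the generators and their inverses as vertices, and an edge from $s$ to $t^{-1}$ for each pair of consecutive letters $st$. We call a curve {\em good} if, with respect to some cut system of the exterior, it reads a cyclically reduced word whose Whitehead graph is connected and has no cut vertex. By Whitehead's lemma \cite{Wh,St}, such a word is not conjugate into a proper free factor. A curve which can be isotoped off an outer meridian is conjugate into a proper free factor. Hence good curves are disc-busting.

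\begin{lemma}\label{good}
There is a curve $\nu\subset\partial V$ containing $a$ such that $c(\nu)$ is good for $H$.
\end{lemma}

{\em Proof.} We first show that if $V$ has a good curve $\nu$, then so does $H$. After an isotopy we may assume that $\nu$ contains $a$ and that the cut system of $V^*$ misses $a$. We add to this cut system the disc between $a$ and the handle, and obtain a cut system of $H^*$ with a new dual generator $\mu$.

Let $\omega=s_1\cdots s_k$ be the word of $\nu$, read from $a$. The curve $c(\nu)$ follows $\nu$, turns around one foot, comes back along $\nu$, and turns around the other foot. At the two turns it crosses $a$ in opposite directions. So, for a suitable sign of $\mu$, it reads the cyclically reduced word $\omega\mu\omega^{-1}\mu^{-1}$.

Up to multiple edges, the Whitehead graph of this word is obtained from that of $\omega$ by replacing one edge, joining the distinct vertices $s_k$ and $s_1^{-1}$, by two paths of length two, one through $\mu$ and one through $\mu^{-1}$. The new graph is still connected and without cut vertex. So $c(\nu)$ is good.

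If $V$ has genus two, then $V^*\cong X\times[0,1]$ and the curve $\partial X\times\{1/2\}$ reads a commutator. Its Whitehead graph is a cycle of length four, so it is good. The lemma follows by induction on the genus. $\Box$
\vspace{0.2cm}

From now on we fix $g\geq3$ and use the notation of Section~\ref{words}. Let $V$ be obtained from $W$ by attaching $g-3$ small trivial handles to $\partial W\setminus S$, away from $\Theta_1\cup\Theta_2$ and from the discs $E_i$. We use the arc $a\subset S$ chosen there in order to form $H$. Then $H$ has genus $g$, and $e=\partial E_1$ is an outer meridian of $H$.

Let ${\cal D}$ be the cut system which consists of $\Theta_1$, $\Theta_2$ and the cocores of all the attached handles. Its dual basis contains $x$ and $y$. We put
$$c=c(\nu),\qquad c_n=c(\gamma_n)=\varphi^n(c_0),\qquad \beta=\partial\Theta_1,$$
where $\nu$ is given by Lemma~\ref{good}. The curve $c$ is disc-busting, and $c_n$ lies in the interior of $S$.

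\begin{lemma}\label{tracecn}
There is a lift $\hat c_n$ with $[1,w_n]\subset Z(\hat c_n,{\cal D})$. In particular, $\beta$ crosses $c_n$.
\end{lemma}

{\em Proof.} The geodesic $c_n$ and the two sides of the geodesic $m$ bound a pair of pants $Y$, which corresponds to $\Omega(\gamma_n)$ without the feet. Its boundary curves are null-homotopic in $H$, so $Y$ lifts to a pair of pants $\hat Y\subset\partial\hat H$. The two feet are joined in $Y$ by the arc $\gamma_n\setminus{\rm int}\,a$. We can therefore choose the lift so that the two lifts of $m$ in $\partial\hat Y$ correspond to edges of $T({\cal D})$ which are attached to ${\cal C}$ at the vertices $1$ and $w_n$. Let $\hat c_n$ be the third boundary curve.

The geodesic of any edge of $[1,w_n]$ separates these two lifts of $m$ and is disjoint from them. So it meets $\hat Y$. It is not $\hat c_n$, because $c_n$ is separating and the curves of ${\cal D}$ are not. The interior of a pair of pants contains no simple closed geodesic. Hence it crosses $\hat c_n$. The last statement holds because $w_n$ contains the letter $x^{\pm1}$. $\Box$

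\subsection{The outer meridians twist}

Let $M$ be as in Theorem~\ref{MSthm} and put $K=M+7$.

\begin{lemma}\label{twist}
For each $n$ there is $k_n\in\{0,K\}$ such that $\Psi_n=T_c^KT_{c_n}^{k_n}$ has the following property: every outer meridian $\lambda$ crosses $\Psi_n(c_n)$ and satisfies
$$d_{\Psi_n(c_n)}(\lambda,\Psi_n(\beta))\geq3.$$
\end{lemma}

{\em Proof.} We claim first that $c_n$ crosses $c$. Otherwise $c$, $c_n$ and $m$ can be made disjoint simultaneously. Then $c$ and $c_n$ bound discs in $\partial V$ which both contain both feet. These discs are nested, and so $c$ and $c_n$ are isotopic in $\partial H$. This is impossible, because the outer meridian $e$ crosses $c$ and is disjoint from $c_n$.

Next, $c'=T_c^K(c_n)$ is disc-busting. Indeed, if an outer meridian $\lambda$ did not cross $c'$, then (T1), (T2) and Theorem~\ref{MSthm} would give
$$K-2\leq d_c(c_n,c')\leq d_c(c_n,e)+d_c(e,\lambda)+d_c(\lambda,c')\leq M+4,$$
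contrary to the choice of $K$.

Notice that $\Psi_n(c_n)=c'$ for both values of $k_n$. The two candidates for $\Psi_n(\beta)$ are $\beta'=T_c^K(\beta)$ and $T_{c'}^K(\beta')$. They cross $c'$ by Lemma~\ref{tracecn}. If neither had the required property, there would be outer meridians $\lambda_0,\lambda_1$ with $d_{c'}(\lambda_0,\beta')\leq2$ and $d_{c'}(\lambda_1,T_{c'}^K\beta')\leq2$. By Theorem~\ref{MSthm}, applied to $c'$, we would again obtain
$$K-2\leq d_{c'}(\beta',T_{c'}^K\beta')\leq M+4.\qquad\Box$$

\subsection{The spines and their crossings}

We extend $\Psi_n$ over $H$ in an explicit way. Choose a collar $\partial V\times[0,3]\subset V$ with $\partial V=\partial V\times\{3\}$. Let $R$ be a rose dual to ${\cal D}$ which meets the collar only in two vertical arcs below the feet. We expand its vertex, outside the collar, to a trivalent tree. This gives a trivalent spine $\Gamma$ whose dual system contains ${\cal D}$.

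For any $\nu'\supset a$, the twist $T_{c(\nu')}$, seen as a map of $\partial V$, is the end of an isotopy from the identity which rotates the disc $\Omega(\nu')$ by a full turn. It is the identity on $\Omega(\nu')$. We perform this isotopy level by level in a layer of the collar. Below the layer and on the handle we take the identity, and above the layer we take $T_{c(\nu')}\times{\rm id}$. This extends the twist over $H$. We use the layer $[0,1]$ for $T_{c_n}$ and the layer $[2,3]$ for $T_c$. Now
$$\Gamma_n=\Psi_n(\Gamma)$$
is a trivalent spine of $H$ whose dual system contains $\Psi_n({\cal D})$.

\begin{lemma}\label{small}
There is a constant $C_0$ such that $\Gamma_n$ has a diagram with at most $C_0(n+1)$ crossings.
\end{lemma}

{\em Proof.} The graph $\Gamma'=T_c^K(\Gamma)$ does not depend on $n$, and it coincides with $\Gamma$ below level $2$. The graph $\Gamma_n$ is obtained from $\Gamma'$ by inserting $k_n$ full twists into the two strands which cross the disc $\Omega(\gamma_n)\times\{1/2\}$. All these discs lie in one fixed disc in $S^3$, namely
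$$\Sigma=\Big(S\times\{1/2\}\Big)\ \cup\ \bigcup_{i=1}^{3}\Big(\partial E_i\times[1/2,3]\ \cup\ E_i\Big).$$
After a small perturbation, $\Gamma'$ meets $\Sigma$ transversely in a finite set $Q$. Exactly two points of $Q$ lie in $S\times\{1/2\}$, and they lie below the endpoints of $a$.

The maps $\varphi$ and $T_{c_n}$ are supported in $S$ and fix these two points. Extended by the identity, they define elements of the mapping class group of $(\Sigma,Q)$, i.e. of the braid group on $|Q|$ strands. Thus $\Gamma_n$ is obtained from $\Gamma'$ by inserting, in a thin product neighbourhood of $\Sigma$, the braid
$$T_{c_n}^{k_n}=\varphi^n\,T_{c_0}^{k_n}\,\varphi^{-n}.$$
Since $k_n\leq K$, this braid has a word of length $O(n+1)$ in the Artin generators.

Fix a diagram of $\Gamma'$ in which the product neighbourhood of $\Sigma$ appears as a box with $|Q|$ parallel strands, with no other strand passing over or under the box. Putting the above word into the box gives the required diagram. $\Box$

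\subsection{Proof of Theorem \ref{main}}

Let $n\geq1$. Assume that a diagram of $\Gamma_n$ is transformed into a diagram without crossings by a sequence which contains $k$ IH-moves. Lemma~\ref{chain} gives a chain of $k+1$ adjacencies which starts at the system dual to $\Gamma_n$, and an outer meridian $\lambda$ which meets the last system in one point. We put the cut system $\Psi_n({\cal D})$ in front of this chain and obtain a chain of $k+2$ adjacencies.

We use the basis of $G$ dual to $\Psi_n({\cal D})$, and call $x,y$ the elements dual to $\Psi_n(\Theta_1)$ and $\Psi_n(\Theta_2)$. By Lemma~\ref{tracecn}, transported by $\Psi_n$, the trace of a lift of $\Psi_n(c_n)$ contains $[1,w_n]$. By Lemmas~\ref{twist} and \ref{inherit}, the trace of a lift of $\lambda$ contains $[1,w_n]$ too. Proposition~\ref{bound} and $(**)$ now yield
$$8(k+2)\geq N(w_n)\geq 2\cdot5^{n-1}-2,\qquad\mbox{i.e.}\qquad k\geq\frac{5^{n-1}-9}{4}.$$

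Let $D_n$ be the diagram of $\Gamma_{n+3}$ given by Lemma~\ref{small}. It has at most $5C_0n$ crossings, and untangling it takes at least $(5^{n+2}-9)/4\geq5^n$ IH-moves. $\Box$

\begin{remark}\label{slides}
The proof applies to more general moves. We could allow as a single move the contraction of an arbitrary forest followed by an arbitrary expansion, since the two dual systems are still adjacent. An edge slide is an expansion followed by a contraction, so it corresponds to at most two adjacencies. Hence exponentially many edge slides are needed to make $\Gamma_n$ planar.
\end{remark}

\begin{remark}
The map $\Psi_n$ is a product of twists about discs of $H$. It acts trivially on $\pi_1(H)$, and so $\Gamma_n$ and $\Gamma$ define the same marked graph. The lower bound is therefore invisible in ${\rm Out}(G)$. It comes from the backtracking of the outer meridians, which the trace records.
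\end{remark}

\begin{remark}
Our construction uses two handles for the word $w_n$ and a third one for the feet. We do not know whether diagrams of the trivial handlebody-knot of genus two can be untangled with polynomially many moves. We also do not prove a matching upper bound for $g\geq3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPPW} G. Bellettini, G. Paolini, M. Paolini, Y.-S. Wang: A table of genus two handlebody-knots with seven crossings, arXiv:2511.12194.

\bibitem{FM} B. Farb, D. Margalit: A primer on mapping class groups, Princeton University Press (2012).

\bibitem{HH} U. Hamenst\"adt, S. Hensel: The geometry of the handlebody groups I: distortion, J. Topol. Anal. 4 (2012), 71--97.

\bibitem{HM} M. Handel, L. Mosher: Lipschitz retraction and distortion for subgroups of ${\rm Out}(F_n)$, Geom. Topol. 17 (2013), 1535--1579.

\bibitem{HL} J. Hass, J. Lagarias: The number of Reidemeister moves needed for unknotting, J. Amer. Math. Soc. 14 (2001), 399--428.

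\bibitem{HN} J. Hass, T. Nowik: Unknot diagrams requiring a quadratic number of Reidemeister moves to untangle, Discrete Comput. Geom. 44 (2010), 91--95.

\bibitem{He} J. Hempel: 3-manifolds as viewed from the curve complex, Topology 40 (2001), 631--657.

\bibitem{I} A. Ishii: Moves and invariants for knotted handlebodies, Algebr. Geom. Topol. 8 (2008), 1403--1418.

\bibitem{IK} A. Ishii, K. Kishimoto: The IH-complex of spatial trivalent graphs, Tokyo J. Math. 33 (2010), 523--535.

\bibitem{L1} M. Lackenby: A polynomial upper bound on Reidemeister moves, Ann. of Math. 182 (2015), 491--564.

\bibitem{L2} M. Lackenby: A polynomial upper bound on Reidemeister moves for each link type, arXiv:2602.09923.

\bibitem{MM} H. Masur, Y. Minsky: Geometry of the complex of curves II: hierarchical structure, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{MS} H. Masur, S. Schleimer: The geometry of the disk complex, J. Amer. Math. Soc. 26 (2013), 1--62.

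\bibitem{N} J. Nielsen: Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden, Math. Ann. 78 (1917), 385--397.

\bibitem{ST} M. Scharlemann, A. Thompson: Thin position and Heegaard splittings of the 3-sphere, J. Differential Geom. 39 (1994), 343--357.

\bibitem{Sch} H. Schubert: Knoten mit zwei Br\"ucken, Math. Z. 65 (1956), 133--170.

\bibitem{St} J. Stallings: Whitehead graphs on handlebodies, in: Geometric group theory down under (Canberra, 1996), de Gruyter (1999), 317--330.

\bibitem{Wa} F. Waldhausen: Heegaard-Zerlegungen der 3-Sph\"are, Topology 7 (1968), 195--203.

\bibitem{Wh} J. H. C. Whitehead: On certain sets of elements in a free group, Proc. London Math. Soc. 41 (1936), 48--56.

\end{thebibliography}
\end{document}
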